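\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\eqdist}{\stackrel{d}{=}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title{\Large\bf Distribution of the error in the maximum\\ of a sampled Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Observe a Brownian motion at the points of a grid or of a renewal process, and subtract the largest observed value from the true maximum. The mean of this error is well understood. Its distribution depends on the joint law of the two maxima, which we determine. We first prove an extension of Spitzer's identity that includes the error and holds for every L\'evy process. For Brownian motion we then express the joint law, for any drift and sampling frequency, in terms of a single Hankel operator. In particular, the distribution function of the limit found by Asmussen, Glynn and Pitman in 1995 is a squared ratio of two Fredholm determinants. It is meromorphic, with Taylor coefficients that are polynomials in $\zeta(3/2),\zeta(5/2),\ldots$. For Erlangian sampling with $k$ phases the determinants have order $k$. We also find the exact rate of convergence in total variation, with an explicit correction term. The tools are a cyclic rearrangement argument, Wiener-Hopf factorization, and the integral equations of inverse scattering.
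\end{abstract}

\section{Introduction}
Write $B_\beta(t)=-\beta t+W(t)$, where $W$ is a standard Brownian motion. The process is observed at times $0=t_0<t_1<\ldots$, whose gaps are independent copies of a random variable $T>0$ and are independent of $W$. We call $\omega=1/\E T$ the sampling frequency, and we keep the law of $\omega T$ fixed when $\omega$ varies. For $\beta>0$ the \emph{sampling error} is
\begin{equation}\label{err}
\Delta_\beta(\omega)=\sup_{t\geq0}B_\beta(t)-\max_{n\geq0}B_\beta(t_n).
\end{equation}
For equidistant sampling we also consider the error $\Delta_\beta(\omega,t)$ on a finite interval $[0,t]$, with $\omega t$ an integer and $\beta$ any real number.

This error is the bias of the Euler scheme for reflected Brownian motion \cite{agp}, it underlies the continuity correction for lookback options \cite{bgk}, and it measures the quality of nonadaptive global optimization \cite{cg}. Its mean is a difference of two expected maxima, and so can be found from the two marginal laws. Janssen and van Leeuwaarden \cite{jl13} carried this out for Erlang distributed $T$. They showed that $\sqrt\omega\,\E\Delta_\beta(\omega)$ has a limit, which is $1/\sqrt2$ for exponential sampling and approaches $-\zeta(1/2)/\sqrt{2\pi}$ as the number of phases grows.

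The marginal laws do not give the \emph{distribution} of the error. For equidistant sampling, Asmussen, Glynn and Pitman \cite[Thm.~1]{agp} proved that, as $\omega\to\infty$,
\begin{equation}\label{agp}
\sqrt\omega\,\Delta_\beta(\omega,t)\ \stackrel{d}{\longrightarrow}\ V=\min_{j\in\mathbb Z}Z(U+j),
\end{equation}
with $Z$ a two-sided three-dimensional Bessel process and $U$ an independent uniform variable on $(0,1)$. Thus $V$ is a minimum of infinitely many dependent variables, and to our knowledge its law has not been evaluated.

In this paper we find the distribution of \eqref{err} for all $\beta>0$, all $\omega$ and every gap distribution with finite mean. A principal consequence is that
\begin{equation}\label{main}
\lim_{\omega\to\infty}\Pp\bigl(\sqrt\omega\,\Delta_\beta(\omega)\leq x\bigr)=F(x):=\left(\frac{\det(I-K_x)}{\det(I+K_x)}\right)^2,\qquad x>0,
\end{equation}
where $K_x$ is the Hankel operator defined in Subsection~\ref{kernel} from the law of $\omega T$. For equidistant sampling, $F$ is the distribution function of $V$. We also prove an identity for the error that holds for all L\'evy processes. Subsection~\ref{over} lists the results.

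\section{Preliminaries and overview}
We review earlier work in Subsection~\ref{known}, set up notation in Subsection~\ref{kernel}, and describe the results in Subsection~\ref{over}.

\subsection{Earlier work}\label{known}
For equidistant sampling, series and expansions for the mean error are given in \cite{cp,jl07,jl09}. The limit theorem \eqref{agp} was extended to the location of the maximum by Dieker and Lagos \cite{dl}, and to L\'evy processes by Ivanovs \cite{iv}. In the latter case $Z$ is replaced by a pair of self-similar L\'evy processes conditioned to keep their sign. Pitman and Tang \cite{pt} study $V$ together with the other extreme order statistics of the Gaussian random walk. All these limits are described by means of conditioned processes.

The one case in which we know of an explicit limit law is sampling at independent uniform points, which is locally exponential sampling. Calvin and Glynn \cite{cg} found the distribution function $\tanh^2(x\sqrt2)$ there. It will reappear as the case of \eqref{main} in which $K_x$ has rank one.

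\subsection{The Hankel operator}\label{kernel}
Function spaces refer to $(0,\infty)$ unless stated otherwise. For $\eta\geq0$, the space $L^1_\eta$ has norm $\|f\|_\eta=\int_0^\infty e^{\eta y}|f(y)|\,dy$, and $\|\cdot\|$ is the operator norm on $L^2$. We write $\delta$ for the unit mass at $0$, $\hat f(\lambda)=\int e^{-\lambda y}f(dy)$, and
\[
\Hk[f]g(y)=\int_0^\infty f(y+z)g(z)\,dz,\qquad Jg(y)=\int_y^\infty g(z)\,dz .
\]
Integral operators are also applied to measures on $[0,\infty)$.

Let $\varphi_t$ be the normal density with mean $0$ and variance $t$. Let $\nu\neq0$ be a measure on $(0,\infty)$ with mass at most one and finite first moment. Put
\begin{equation}\label{pR}
p(y)=\int\varphi_t(y)\,\nu(dt)\quad(y\in\mathbb R),\qquad R=\sum_{n\geq0}P^n\delta,
\end{equation}
where $P$ is the operator on the half-line with kernel $p(y-z)$. By the duality lemma and the Spitzer-Baxter identity \cite[XII.2, XVIII.3]{feller}, $R$ is the renewal measure of the ascending ladder heights of the (possibly killed) walk with step density $p$, and
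\begin{equation}\label{sb}
\hat R(\lambda)=\exp\Bigl(\sum_{n\geq1}\frac1n\int_0^\infty e^{-\lambda y}p^{*n}(y)\,dy\Bigr),\qquad \re\lambda>0 .
\end{equation}
In particular $R[0,z]\leq C(1+z)$. If $\nu$ has mass less than one, then $R$ is finite and
\begin{equation}\label{wh}
\hat R(\lambda)\hat R(-\lambda)\bigl(1-\hat p(\lambda)\bigr)=1,\qquad \re\lambda=0 .
\end{equation}
By Liouville's theorem, $\hat R$ is the only solution of \eqref{wh} that is continuous and zero-free in $\re\lambda\geq0$, analytic inside, and tends to $1$ at infinity.

For $x\geq0$ and $y>0$ define
\begin{equation}\label{kappa}
\kappa(y)=\int p(y+z)\,R^{*2}(dz),\qquad \kappa_x(y)=\kappa(y+2x),\qquad K_x=\Hk[\kappa_x],
\end{equation}
and likewise $p_x(y)=p(y+2x)$. By Lemma~\ref{A2}, $\kappa$ is positive, strictly decreasing and integrable, and $K_x$ is of trace class on $L^2$. When $\nu$ increases to a limit, so do $p$, $R$ and $\kappa$. In \eqref{main}, $\nu$ is the law of $\omega T$.

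\subsection{Overview of the results}\label{over}
In Section~\ref{s3} we sample an arbitrary L\'evy process and obtain the joint generating function of its position, its sampled maximum and the error (Theorem~\ref{spitzer}). It follows that the error $\Delta_n$ after $n$ observations satisfies
\begin{equation}\label{series}
\lim_{n\to\infty}\Pp(\Delta_n\leq x)=\exp\Bigl(-\sum_{m\geq1}\frac1m\,\Pp(D_m>x)\Bigr),
\end{equation}
where $D_m$ is the smallest error among the cyclic rearrangements of a path with $m$ gaps. This represents the limit laws of \cite{iv} by a series of finite-dimensional probabilities, as Spitzer's formula does for the maximum of a random walk. We do not evaluate the series for processes with jumps.

In Section~\ref{s4} we solve the Brownian case (Theorem~\ref{exact}) and prove \eqref{main} (Theorem~\ref{limit}). The reflection principle leads to a Wiener-Hopf plus Hankel equation, which factorization turns into
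\begin{equation}\label{mar}
\psi_x+K_x\psi_x=-\kappa_x .
\end{equation}
This is the Marchenko equation of inverse scattering.

In Section~\ref{s5} we specialize. For equidistant sampling we find a second formula for $F$, of Gelfand-Levitan type (Theorem~\ref{equi}). With $\zeta_j=\zeta(j+\frac12)/\sqrt{2\pi}$, we obtain
\begin{align}
\Pp(V\leq x)&=2x^2-\tfrac83\zeta_1x^5+\tfrac{32}{15}\zeta_2x^7+\tfrac83\zeta_1^2x^8+O(x^9),& x&\downarrow0,\label{small}\\
\Pp(V>x)&\sim\frac{e^{-2x^2}}{x\sqrt{2\pi}},& x&\to\infty.\label{large}
\end{align}
For Erlangian sampling the distribution function is elementary for all $k$, $\beta$ and $\omega$ (Theorem~\ref{erlang}).

In Section~\ref{s6} we expand the law of the error in a convergent power series in $\beta/\sqrt\omega$ (Theorem~\ref{expan}). The first correction is the same functional of $F$ for every gap distribution with an exponential moment:
\begin{equation}\label{F1}
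F_1(x)=2F(x)\int_x^\infty\Bigl(\frac1{F(y)}-F(y)\Bigr)dy .
\end{equation}
The same function gives the first correction to \eqref{agp}, uniformly in the drift and the horizon (Theorem~\ref{horizon}).

Several techniques are borrowed. Lemma~\ref{cyc} is the cyclic argument of Spitzer \cite{sp} and Feller \cite[XII.6--7]{feller}, phrased for words in the manner of Sch\"utzenberger \cite{sch}. The new point is that it applies to the sampling error. Reducing Toeplitz plus Hankel operators to Hankel operators by factorization is a device used by Basor and Ehrhardt \cite{be}. Dyson \cite{dy} applied the Gelfand-Levitan and Marchenko equations to Fredholm determinants in random matrix theory. Lemma~\ref{A3} is a version of an identity of Ferrari and Spohn \cite{fs}; see \cite{bo} for general Hankel kernels.

\section{A Spitzer identity for the sampling error}\label{s3}
Here $X$ is any L\'evy process with $X(0)=0$, independent of the sampling times, and no moments are assumed. Put
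\[
S_n=X(t_n),\qquad M_n=\max_{0\leq i\leq n}S_i,\qquad \tilde M_n=\sup_{0\leq t\leq t_n}X(t),\qquad \Delta_n=\tilde M_n-M_n .
\]
Cut the path on $[0,t_n]$ at the sampling times, and glue the $n$ pieces together in each of the $n$ cyclic orders. Let $D_n$ be the smallest of the $n$ resulting values of $\Delta_n$. Write $s^\pm=\max(\pm s,0)$.

\begin{thm}\label{spitzer}
For $x\geq0$, $|r|<1$ and $\lambda,\mu\geq0$,
\begin{equation}\label{spid}
\sum_{n\geq0}r^n\,\E\bigl[e^{-\lambda M_n-\mu(M_n-S_n)};\Delta_n\leq x\bigr]
=\exp\Bigl(\sum_{n\geq1}\frac{r^n}n\,\E\bigl[e^{-\lambda S_n^+-\mu S_n^-};D_n\leq x\bigr]\Bigr).
\end{equation}
\end{thm}

Spitzer's identity is the case $x=\infty$. For the proof, encode the $i$th piece by the \emph{letter}
\[
w_i=\Bigl(S_i-S_{i-1},\ \sup_{t_{i-1}\leq t\leq t_i}X(t)-S_{i-1}\Bigr).
\]
The letters are i.i.d., and $S_n$, $M_n$, $\tilde M_n$ are functions of the \emph{word} $w=w_1\cdots w_n$. The \emph{rotations} of $w$ are $w^{(i)}=w_{i+1}\cdots w_nw_1\cdots w_i$, $1\leq i\leq n$. We write $\E_n$ for expectation over a random word of length $n$.

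\begin{lem}\label{cyc}
Let $\mathcal C$ be a measurable set of nonempty words that is closed under concatenation and under taking nonempty suffixes. Let $\chi(w)=\prod_i\chi(w_i)$ be measurable, with $|\chi|\leq1$ on $\mathcal C$. Then for $|r|<1$
\[
1+\sum_{n\geq1}r^n\,\E_n[\chi;w\in\mathcal C]=\exp\Bigl(\sum_{n\geq1}\frac{r^n}n\,\E_n[\chi;\text{some rotation of $w$ is in }\mathcal C]\Bigr).
\]
The same holds with prefixes in place of suffixes.
\end{lem}
\begin{proof}
For $w\in\mathcal C$ of length $n$, call $i\in\{1,\ldots,n\}$ a cut if $w_1\cdots w_i\in\mathcal C$, and let $N(w)$ be the number of cuts. By the two closure properties, if $i$ is a cut, then $j>i$ is a cut exactly when $w_{i+1}\cdots w_j\in\mathcal C$. Hence the words of $\mathcal C$ with $N=m$ are precisely the concatenations of $m$ words of $\mathcal C$ with $N=1$, and this factorization is unique. Put $A(r)=\sum_nr^n\E_n[\chi;w\in\mathcal C,N=1]$. As a formal power series, the left-hand side is $1/(1-A(r))$, and its logarithm is
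\[
\sum_{m\geq1}\frac{A(r)^m}m=\sum_{n\geq1}r^n\,\E_n[\chi/N;w\in\mathcal C].
\]

For $w\in\mathcal C$, the closure properties also show that $w^{(i)}\in\mathcal C$ exactly when $i$ is a cut. So $N(w)$ is the number of $i$ with $w^{(i)}\in\mathcal C$, and this number is invariant under rotation. For an arbitrary word $w$, the sum of $1/N(w^{(i)})$ over the $i$ with $w^{(i)}\in\mathcal C$ is therefore $1$ if there is such an $i$, and $0$ otherwise. The $n$ rotations have the same law and the same value of $\chi$, and the identity follows. Both series converge for $|r|<1$. For prefixes, reverse all words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spitzer}]
With $n\geq1$ the length of the word, let
\begin{align*}
\mathcal A&=\{w:\ S_i<S_n\text{ for }0\leq i<n,\ \ \tilde M_n\leq S_n+x\},\\
\mathcal B&=\{w:\ S_i\leq0\text{ for }0<i\leq n,\ \ \tilde M_n\leq x\}.
\end{align*}
Both sets are closed under concatenation, $\mathcal A$ is closed under suffixes, and $\mathcal B$ under prefixes. Split a word at the first index where the sampled maximum is attained. This shows that $\Delta_n\leq x$ if and only if $w=uv$ with $u$ empty or in $\mathcal A$ and $v$ empty or in $\mathcal B$, and that $u$ and $v$ are unique. Their total increments are $M_n$ and $S_n-M_n$. So the left-hand side of \eqref{spid} equals
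\[
\Bigl(1+\sum_{n\geq1}r^n\E_n[e^{-\lambda S_n};w\in\mathcal A]\Bigr)\Bigl(1+\sum_{n\geq1}r^n\E_n[e^{\mu S_n};w\in\mathcal B]\Bigr).
\]
By Lemma~\ref{cyc}, it remains to prove that
\begin{align*}
\text{some rotation of $w$ is in }\mathcal A\quad&\Longleftrightarrow\quad S_n>0\text{ and }D_n\leq x,\\
\text{some rotation of $w$ is in }\mathcal B\quad&\Longleftrightarrow\quad S_n\leq0\text{ and }D_n\leq x.
\end{align*}

The implications from left to right are clear. If $D_n\leq x$, some rotation has the form $uv$ above. Consider the rotation $vu$. Along its part $v$, the sampled values are at most $0$ and the path is at most $x$. Along its part $u$, the sampled values before the last are less than $S_n$ and the path is at most $S_n+x$. Hence $vu\in\mathcal A$ if $S_n>0$, and $vu\in\mathcal B$ if $S_n\leq0$.
\end{proof}

\begin{thm}\label{cycles}
Let $m_1,m_2,\ldots$ be the cycle lengths of a uniform random permutation of $n$ elements. Given these, let $(S^{[j]},D^{[j]})$ be independent and distributed as $(S_{m_j},D_{m_j})$. Then
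\begin{equation}\label{perm}
(S_n,M_n,\Delta_n)\eqdist\Bigl(\sum_jS^{[j]},\ \sum_j(S^{[j]})^+,\ \max_jD^{[j]}\Bigr).
\end{equation}
Moreover, \eqref{series} holds for every $x\geq0$.
\end{thm}
\begin{proof}
Let $N_m$ be the number of cycles of length $m$. If $\sum_m mj_m=n$, the probability that $N_m=j_m$ for all $m$ is $\prod_m(m^{j_m}j_m!)^{-1}$. Comparing coefficients of $r^n$ in \eqref{spid} thus gives \eqref{perm}.

With $q_m=\Pp(D_m>x)$ we get $\Pp(\Delta_n\leq x)=\E\prod_m(1-q_m)^{N_m}$. Let $e_{n,L}$ be the same expectation with the product restricted to $m\leq L$. It is the coefficient of $r^n$ in $(1-r)^{-1}\exp(-\sum_{m\leq L}q_mr^m/m)$, and so tends to $\exp(-\sum_{m\leq L}q_m/m)$ as $n\to\infty$. Since $\E N_m\leq1/m$,
\[
0\leq e_{n,L}-\Pp(\Delta_n\leq x)\leq\sum_{m>L}q_m/m .
\]
Let $n\to\infty$ and then $L\to\infty$. If the series diverges, the first inequality suffices.
\end{proof}

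\begin{note}
If $X$ drifts to $-\infty$, then $(M_n,\Delta_n)$ is eventually equal to its all-time value $(M_\infty,\Delta_\infty)$, and \eqref{series} is the distribution function of $\Delta_\infty$. If $X$ is strictly $\alpha$-stable and $T=1$, then $n^{-1/\alpha}\Delta_n$ is distributed as the error on $[0,1]$ for mesh $1/n$, so \eqref{series} identifies the limit law in \cite{iv}.
\end{note}

\section{Distribution of $\Delta_\beta(\omega)$ for general sampling}\label{s4}
From now on $X=B_\beta$ and $\E T<\infty$. We first show that \eqref{mar} is uniquely solvable.

If $\nu$ has mass less than one, put $\Rc f=R*f$ and $\Rc^*f(y)=\int f(y+z)R(dz)$. Then, on $L^1$ and on $L^2$,
\begin{equation}\label{conj}
\Rc^*(I-P)\Rc=I,\qquad \Rc^*\Hk[p_x]\Rc=K_x .
\end{equation}
The first identity follows from \eqref{wh}, because $R*f$ vanishes on the negative half-line and $\Rc^*$ uses only values on the positive one. The second is \eqref{kappa}.

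\begin{lem}\label{inv}
Let $\nu$ have mass at most one. If $|f|<\kappa$ on $(0,\infty)$, then $\|\Hk[f]\|<1$. In particular, $\|K_x\|<1$ for $x>0$. If $\kappa\in L^1_\eta$, then $I+K_x$ is invertible on $L^1_\eta$ for every $x\geq0$.
\end{lem}
\begin{proof}
The operators $P\mp\Hk[p]$ are convolution by $p$ on odd and on even functions, so their norms are at most one. For mass less than one, \eqref{conj} gives $I\pm K_0\geq0$, that is, $\|K_0\|\leq1$. For mass one, apply this to $r\nu$ and let $r\uparrow1$.

The operator $\Hk[f]$ is compact by Lemma~\ref{A1}. So for suitable unit vectors $g,h$,
\[
\|\Hk[f]\|=|\langle g,\Hk[f]h\rangle|<\langle|g|,K_0|h|\rangle\leq1 .
\]
Next, if $g$ is real and $K_0g=-g$, then
\[
2\langle g^+,K_0g^+\rangle+2\langle g^-,K_0g^-\rangle=\langle g,K_0g\rangle+\langle|g|,K_0|g|\rangle\leq0,
\]
which forces $g=0$ because $\kappa>0$. Thus $I+K_x$ is injective on $L^2$ for all $x\geq0$, and Lemma~\ref{A1} applies.
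\end{proof}

Let $\psi_x\in L^1$ be the solution of \eqref{mar}, and let $\Psi_x=\delta+\psi_x$. By Lemma~\ref{A3},
\begin{equation}\label{G}
G(x):=\hat\Psi_x(0)=\frac{\det(I-K_x)}{\det(I+K_x)},\qquad x>0 .
\end{equation}

\begin{thm}\label{exact}
Let $x>0$, $\lambda,\mu\geq0$ and $\nu(dt)=re^{-\beta^2t/2}\,\Pp(T\in dt)$. For $\beta\in\mathbb R$ and $0<r<1$, the generating function \eqref{spid} equals
\begin{equation}\label{gf}
\hat R(\lambda+\beta)\,\hat R(\mu-\beta)\,\hat\Psi_x(\lambda+\beta)\,\hat\Psi_x(\mu-\beta),
\end{equation}
and $\hat R(\beta)\hat R(-\beta)=1/(1-r)$. For $\beta>0$ and $r=1$,
\begin{equation}\label{alltime}
\E\bigl[e^{-\lambda M_\infty};\Delta_\beta(\omega)\leq x\bigr]=\frac{\hat R(\lambda+\beta)}{\hat R(\beta)}\,\hat\Psi_x(\lambda+\beta)\,\hat\Psi_x(-\beta).
\end{equation}
\end{thm}
\begin{proof}
Let $r<1$. By Girsanov's theorem we may remove the drift at the cost of a factor $\exp(-\beta S_n-\beta^2t_n/2)$. This replaces $(\lambda,\mu)$ by $(\lambda+\beta,\mu-\beta)$ and, together with $r^n$, gives each gap the weight $\nu$.

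Split the driftless path at its sampled maximum. Read both parts away from that point, and measure heights downward from it. Each part is then a Brownian path that is required to be positive at the later sampling times and to stay above $-x$ throughout. By the reflection principle, one step from $z$ to $y$ has weight $p(y-z)-p(y+z+2x)$. Hence the generating function is $\hat U_x(\lambda+\beta)\hat U_x(\mu-\beta)$, where
\begin{equation}\label{U}
U_x=\sum_{n\geq0}\bigl(P-\Hk[p_x]\bigr)^n\delta,\qquad 0\leq U_x\leq R .
\end{equation}

Take $\eta=|\beta|$. We have $\int_{\mathbb R}e^{\pm\beta y}p^{*n}(y)\,dy=r^n$. So \eqref{sb} and the symmetry of $p$ give $\hat R(\beta)\hat R(-\beta)=1/(1-r)$, and show that $R$ is an exponential in the convolution algebra $\mathbb C\delta+L^1_\eta$. In particular $R$ is invertible there, and $U_x=R+\Rc\psi$ for some $\psi\in L^1_\eta$. From $(I-P+\Hk[p_x])U_x=\delta=(I-P)R$ we get
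\[
(I-P)\Rc\psi+\Hk[p_x]\Rc\psi=-\Hk[p_x]R .
\]
Applying $\Rc^*$ and using \eqref{conj} yields \eqref{mar}. Thus $U_x=R*\Psi_x$, which proves \eqref{gf}.

Now let $\beta>0$ and $\mu=0$, multiply \eqref{gf} by $1-r$, and let $r\uparrow1$. The generating function so multiplied tends to the left-hand side of \eqref{alltime}. At $r=1$ the mass of $\nu$ is still less than one, and $\|\kappa\|_\beta\leq\hat R(\beta)^2\|p\|_\beta<\infty$. So $\kappa$ converges in $L^1_\beta$ by monotone convergence, and then so does $\psi_x$ by Lemma~\ref{inv}. This gives \eqref{alltime}.
\end{proof}

By Brownian scaling,
\begin{equation}\label{scale}
\sqrt\omega\,\Delta_\beta(\omega)\eqdist\Delta_b(1),\qquad b=\beta/\sqrt\omega .
\end{equation}
When $\E T=1$, a superscript $(b)$ will refer to $\nu(dt)=e^{-b^2t/2}\Pp(T\in dt)$.

\begin{thm}\label{limit}
The limit \eqref{main} holds for every $\beta>0$ and every gap distribution with finite mean, and $F(x)\to1$ as $x\to\infty$. For $\beta=0$ and $\E T=1$, also $\Pp(\Delta_n\leq x)\to F(x)$ for $x>0$. In particular, for $T=1$ the variable $V$ in \eqref{agp} has distribution function $F$.
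\end{thm}
\begin{proof}
Take $\E T=1$. Since $\|\kappa_x\|_0\to0$, we have $F(x)=G(x)^2\to1$.

For $\beta=0$, \eqref{gf} gives $(1-r)\sum_nr^n\Pp(\Delta_n\leq x)=\hat\Psi_x(0)^2$. As $r\uparrow1$, both $\kappa$ and $\psi_x$ converge in $L^1$, so this tends to $F(x)$. The sequence $\Pp(\Delta_n\leq x)$ converges by Theorem~\ref{cycles}, and its limit must be this Abel limit. For $T=1$ we have $\Delta_n\eqdist\sqrt n\,\Delta_0(n,1)$, which identifies the law of $V$.

By \eqref{alltime} and \eqref{scale}, it remains to show that $\hat\Psi^{(b)}_x(\pm b)\to\hat\Psi^{(0)}_x(0)$ as $b\downarrow0$. Again $\psi_x^{(b)}\to\psi_x^{(0)}$ in $L^1$. From \eqref{mar} and the monotonicity of $\kappa^{(b)}$ we get $|\psi_x^{(b)}|\leq(1+\|\psi_x^{(b)}\|_0)\kappa^{(b)}$. So it suffices to prove that $\int_0^\infty(e^{by}-1)\kappa^{(b)}(y)\,dy\to0$.

The function $e^{by}p^{(b)}(y)$ is the density of $Y=W(T)+bT$, and $R^{(b)}\leq R^{(0)}$. Hence this integral is at most
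\[
\E\Bigl[(1-e^{-bY^+})\int_{[0,Y^+]}e^{-bz}\,(R^{(0)})^{*2}(dz)\Bigr].
\]
The inner integral is at most $C(1+\min(Y^+,1/b))^2\leq C'(1+W(T)^2+T)$, because $\min(bT,1/b)\leq\sqrt T$. Dominated convergence finishes the proof.
\end{proof}

\section{Equidistant and Erlangian sampling}\label{s5}
For $T=1$ there is a formula for $F$ that involves no ladder heights. Define the entire function
\begin{equation}\label{Gamma}
\Gamma(y,z)=\sum_{n\geq1}\bigl(\varphi_n(y-z)-\varphi_n(y+z)\bigr)=\sum_{j\geq1}\frac{(-1)^{j-1}\zeta_j}{2^j\,j!}\bigl((y+z)^{2j}-(y-z)^{2j}\bigr).
\end{equation}

\begin{thm}\label{equi}
For $x>0$ we have $\Pp(V\leq x)=2g_x(x)^2$, where $g_x$ is the unique bounded solution of
\begin{equation}\label{gl}
g_x(y)+\int_0^x\Gamma(y,z)\,g_x(z)\,dz=y,\qquad 0<y\leq x .
\end{equation}
This distribution function extends to a meromorphic function on $\mathbb C$ without poles on $[0,\infty)$. Its Taylor coefficients at $0$ lie in $\mathbb Q[\zeta_1,\zeta_2,\ldots]$, and \eqref{small} and \eqref{large} hold.
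\end{thm}
\begin{proof}
The $n$th term of the first series in \eqref{Gamma} is the transition density at time $n$ of Brownian motion killed at $0$, which is a positive semidefinite kernel. By the Fredholm alternative, $I+\Gamma$ is therefore invertible on the bounded measurable functions on $(0,x]$.

For $0<r<1$, let $\Gamma_r$ be the same series with weights $r^n$, and put
\[
v_r(y)=\sum_{n\geq0}r^n\,\Pp\bigl(y+W>0\text{ on }[0,n],\ y+W(i)>x\text{ for }1\leq i\leq n\bigr).
\]
Let $0<y\leq x$. Decompose the event that $y+W>0$ on $[0,n]$ according to the last $i\in\{0,\ldots,n\}$ with $y+W(i)\leq x$. This gives
\[
v_r(y)+\int_0^x\Gamma_r(y,z)v_r(z)\,dz=\sum_{n\geq0}r^n\,\Pp(|W(n)|<y).
\]
Here $\Pp(|W(n)|<y)=y\sqrt{2/(\pi n)}+O(n^{-3/2})$. So $\sqrt{1-r}$ times the right-hand side tends to $y\sqrt2$, uniformly on $(0,x]$, as $r\uparrow1$. Also $\Gamma_r\to\Gamma$ uniformly on $[0,x]^2$. Hence $\sqrt{1-r}\,v_r\to\sqrt2\,g_x$ uniformly. On the other hand, \eqref{U} with $\beta=0$ gives $v_r(x)=\hat U_x(0)=(1-r)^{-1/2}\hat\Psi_x(0)$. Therefore $G(x)=\sqrt2\,g_x(x)$.

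Substitute $y=xs$ and $z=xt$ in \eqref{gl}. The result is an equation in $C[0,1]$ with the kernel $x\Gamma(xs,xt)$, which is entire in $x$. The analytic Fredholm theorem gives the meromorphic continuation. There is no pole at any $x\geq0$, since the operator is invertible there. Near $0$ the Neumann series converges, which gives the statement on the coefficients. From $\Gamma(y,z)=2\zeta_1yz-\zeta_2yz(y^2+z^2)+\ldots$ we find
\[
g_x(x)=x-\tfrac23\zeta_1x^4+\tfrac8{15}\zeta_2x^6+\tfrac49\zeta_1^2x^7+O(x^8),
\]
and \eqref{small} follows.

Finally, the trace norm of $K_x$ is $O(e^{-2x^2})$ by Lemma~\ref{A2}. So as $x\to\infty$,
\[
-\log F(x)=4\sum_{m\text{ odd}}\frac{\tr K_x^m}m=2\int_{2x}^\infty\kappa(y)\,dy+O(e^{-6x^2}).
\]
Since $\kappa(y)/\varphi_1(y)=\int e^{-yz-z^2/2}R^{*2}(dz)\to1$ as $y\to\infty$, we get \eqref{large}.
\end{proof}

Next let $T$ be Erlang with $k$ phases and mean $1/\omega$, and let $\beta\geq0$. With principal square roots, put
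\[
a=\sqrt{\beta^2+2k\omega},\qquad \rho=\frac{a-\beta}{a+\beta},\qquad \alpha_j=\sqrt{\beta^2+2k\omega(1-e^{2\pi ij/k})}.
\]
This $\rho$ is the parameter used in \cite{jl13}. Define $d_m(x)$ by
\begin{equation}\label{dm}
e^{-2\lambda x}\prod_{j=0}^{k-1}\frac{\lambda-\alpha_j}{\lambda+\alpha_j}=\sum_{m\geq0}d_m(x)\tau^m,\qquad \lambda=a\,\frac{1+\tau}{1-\tau},
\end{equation}
with $d_m=0$ for $m<0$. Let $C_x$ be the matrix $(d_{k-1-i-j}(x))_{0\leq i,j<k}$, and put
\[
\Pi_x(\tau)=1-(1-\tau)\,(1,\tau,\ldots,\tau^{k-1})\,(I+C_x)^{-1}C_x\,(1,\ldots,1)^{\top}.
\]

\begin{thm}\label{erlang}
For Erlangian sampling, $\beta>0$ and $x>0$,
\[
\Pp(\Delta_\beta(\omega)\leq x)=\Pi_x(-\rho)\,\Pi_x(-1/\rho).
\]
The limit law is $F(x)=(\det(I-C_x)/\det(I+C_x))^2$, with $C_x$ evaluated at $\beta=0$, $\omega=1$.
\end{thm}
\begin{proof}
Let $\beta>0$ and $\nu(dt)=e^{-\beta^2t/2}\Pp(T\in dt)$. Then $\hat p(\lambda)=(2k\omega/(a^2-\lambda^2))^k$, and uniqueness in \eqref{wh} gives $\hat R(\lambda)=\prod_j(\lambda+a)/(\lambda+\alpha_j)$.

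The function $\kappa$ is the restriction to $y>0$ of a function on $\mathbb R$ with transform
\[
\hat p(\lambda)\hat R(-\lambda)^2=\hat R(-\lambda)^2-\hat R(-\lambda)/\hat R(\lambda).
\]
The first term on the right contributes nothing for $y>0$. The only pole of the second in the left half-plane is $-a$. Inverting, and changing the sign of $\lambda$, we get
\[
\kappa(y)=\res_{\lambda=a}\ e^{-\lambda y}\Bigl(\frac{\lambda+a}{\lambda-a}\Bigr)^k\prod_{j=0}^{k-1}\frac{\lambda-\alpha_j}{\lambda+\alpha_j}.
\]
This extends to $\beta=0$ by monotone convergence.

The orthonormal Laguerre functions $\ell_i(y)=\sqrt{2a}\,e^{-ay}L_i(2ay)$ satisfy $\sum_i\tau^i\ell_i(y)=\sqrt{2a}\,e^{-\lambda y}/(1-\tau)$, and $d\lambda=2a\,d\tau/(1-\tau)^2$. Computing the residue in the variable $\tau$ gives
\[
\kappa(y+z+2x)=\sum_{i,j\geq0}d_{k-1-i-j}(x)\,\ell_i(y)\ell_j(z).
\]
So $K_x$ acts as $C_x$ on the span of $\ell_0,\ldots,\ell_{k-1}$ and vanishes on its orthogonal complement. This gives the formula for $F$. Since $\ell_j(0)=\sqrt{2a}$ and $\sqrt{2a}\,\hat\ell_i(\lambda)=(1-\tau)\tau^i$ for $\lambda>-a$, we also have $\hat\Psi_x(\lambda)=\Pi_x(\tau)$. The values $\lambda=\pm\beta$ correspond to $\tau=-\rho^{\pm1}$, and \eqref{alltime} completes the proof.
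\end{proof}

\begin{note}
For $k=1$ we get
\[
\Pp(\Delta_\beta(\omega)\leq x)=\frac{(1-e^{-2ax})(1-\rho^2e^{-2ax})}{(1+\rho e^{-2ax})^2}.
\]
This law has mean $1/(a+\beta)$, in agreement with \cite{jl13}, and its scaling limit is $\tanh^2(x\sqrt2)$, in agreement with \cite{cg}. For $k=2$,
\[
F(x)=\left(\frac{3\sinh4x+2\sqrt2\,(\cosh4x-1)-4x}{3\sinh4x+2\sqrt2\,(\cosh4x+1)+4x}\right)^2 .
\]
\end{note}

\section{Corrections to the limit law as $\omega\to\infty$}\label{s6}
In this section we prove two refinements of Theorem~\ref{limit}. The \emph{variation norm} of a function $g$ on $[0,\infty)$ is $|g(0)|$ plus the total variation of $g$.

\begin{thm}\label{expan}
Assume that $T$ has a finite exponential moment. There are $b_0>0$ and functions $F_1,F_2,\ldots$, depending only on the law of $\omega T$, such that
\[
\Pp\bigl(\sqrt\omega\,\Delta_\beta(\omega)\leq x\bigr)=F(x)+\sum_{j\geq1}F_j(x)\Bigl(\frac\beta{\sqrt\omega}\Bigr)^j,\qquad 0<\frac\beta{\sqrt\omega}<b_0 .
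\]
The series converges in variation norm, and $F_1(x)$ is given by \eqref{F1} for $x>0$.
\end{thm}

\begin{thm}\label{horizon}
For equidistant sampling,
\[
\Pp\bigl(\sqrt\omega\,\Delta_\beta(\omega,t)\leq x\bigr)=F(x)+\frac{\E|B_\beta(t)|}{t\sqrt\omega}\,F_1(x)+O\Bigl(\frac{\beta^2}\omega+\frac1{(\omega t)^{3/2}}\Bigr).
\]
The $O$ holds in variation norm, with an absolute constant, for all $\beta\in\mathbb R$, $\omega>0$ and $\omega t=1,2,\ldots$.
\end{thm}

Since $F_1>0$ on $(0,\infty)$, the total variation distance to the limit in \eqref{agp}, and in \eqref{main} under the moment assumption, is of exact order $\omega^{-1/2}$. By scaling we take $\omega=1$ in the proofs.

\begin{lem}\label{cont}
Assume that $T$ has mean one and a finite exponential moment. There is an $\eta>0$ such that $(\Rc^{(b)})^*$, as an operator on $L^1_\eta$, and $\kappa^{(b)}$, as an element of $L^1_\eta$, extend analytically from small $b>0$ to a disk around $b=0$. At $b=0$ the extension of $\kappa^{(b)}$ has value $\kappa^{(0)}$ and derivative $-2J\kappa^{(0)}$.
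\end{lem}
\begin{proof}
Let $\mathcal W_\eta$ be the convolution algebra $\mathbb C\delta+L^1(\mathbb R,e^{\eta|y|}dy)$. The spectrum of an element of $\mathcal W_\eta$ is the closure of the range of its transform on the strip $|\re\lambda|\leq\eta$; see \cite{grs}. Put $q^{(b)}=\int_0^\infty\Pp(T>t)e^{-b^2t/2}\varphi_t\,dt$. Then
\[
\Phi_b(\lambda):=\frac{1-\lambda^2}{b^2-\lambda^2}\bigl(1-\hat p^{(b)}(\lambda)\bigr)=1-\hat p^{(b)}(\lambda)+\tfrac12(1-b^2)\,\hat q^{(b)}(\lambda).
\]
For small $\eta$ and $|b|$, this is the transform of an element of $\mathcal W_\eta$ that is analytic in $b^2$. The function $\Phi_0$ is positive on the imaginary axis and tends to $1$ at infinity in the strip. After decreasing $\eta$, its real part is therefore bounded below by a positive constant on the strip.

By the holomorphic functional calculus, $\log\Phi_b=\hat l_b$ for small $|b|$, where $l_b$ is an even function in $\mathcal W_\eta$ that is analytic in $b^2$. Let $Q_b$ be the convolution exponential of $-l_b1_{(0,\infty)}$. For real $b>0$, uniqueness in \eqref{wh} gives
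\[
\hat R^{(b)}(\lambda)=\frac{\lambda+1}{\lambda+b}\,\hat Q_b(\lambda),\qquad\text{and so}\qquad(\Rc^{(b)})^*=\bigl(I+(1-b)J_b\bigr)\mathcal Q_b^* .
\]
Here $\mathcal Q_b^*f(y)=\int f(y+z)Q_b(dz)$ and $J_bf(y)=\int_0^\infty e^{-bz}f(y+z)\,dz$.

The shift by $z$ has norm at most $e^{-\eta z}$ on $L^1_\eta$, so $J_b$ is analytic in $|b|<\eta$. This extends $(\Rc^{(b)})^*$, and hence $\kappa^{(b)}=((\Rc^{(b)})^*)^2p^{(b)}$. The value at $0$ is $\kappa^{(0)}$ by monotone convergence. The derivative of $I+(1-b)J_b$ at $0$ is $-J(I+J)$. All these operators commute, and $Q_b$ and $p^{(b)}$ are even in $b$, so the derivative of $\kappa^{(b)}$ is as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expan}]
The map $x\mapsto\kappa^{(0)}_x\in L^1_\eta$ is continuous on $[0,\infty]$, with value $0$ at infinity. By Lemma~\ref{inv} and compactness, $(I+K^{(0)}_x)^{-1}$ is bounded on $L^1_\eta$ uniformly in $x\geq0$. By Lemma~\ref{cont}, the same holds for $(I+K^{(b)}_x)^{-1}$ on some closed disk $|b|\leq b_0<\eta$. Hence
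\[
\Theta(x;b,\lambda)=\hat\Psi^{(b)}_x(\lambda)\,\hat\Psi^{(b)}_x(-\lambda)
\]
is bounded, analytic in $|b|<b_0$, $|\lambda|<\eta$, and even in $\lambda$.

We claim that $\Theta$ is also bounded in variation norm. Let $\bar p=\E[e^{b_0^2T/2}\varphi_T]$, which lies in $L^1_\eta$ when $b_0$ is small. Each $\varphi_t$ decreases on $(0,\infty)$, so $|p^{(b)}_x-p^{(b)}_{x'}|\leq\bar p_x-\bar p_{x'}$ for $x<x'$. The resolvent identity then gives
\begin{equation}\label{bv}
\|\psi^{(b)}_x-\psi^{(b)}_{x'}\|_\eta\leq C\|\kappa^{(b)}_x-\kappa^{(b)}_{x'}\|_\eta\leq C'\|p^{(b)}_x-p^{(b)}_{x'}\|_\eta\leq C'\bigl(\|\bar p_x\|_\eta-\|\bar p_{x'}\|_\eta\bigr).
\end{equation}
The right-hand side telescopes over any partition, which proves the claim. So Cauchy's estimates for $\Theta$ hold in variation norm. By \eqref{alltime}, $\Pp(\Delta_b(1)\leq x)=\Theta(x;b,b)$, and the expansion follows. As $\Theta$ is even in $\lambda$, we have $F_1=2G\dot G$, where the dot denotes $\partial/\partial b$ at $b=0$.

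To compute $\dot G$, fix $x>0$ and write $K=K^{(0)}_x$ and $\psi=\psi^{(0)}_x$. By Lemmas~\ref{inv} and \ref{A1}, $I+zK$ is invertible on $L^1_\eta$ for $|z|\leq1$, so the Neumann series below converge. Differentiating \eqref{mar}, and using Lemma~\ref{cont}, gives
\[
(I+K)\dot\psi=2J(\kappa_x+K\psi)=-2J\psi .
\]
By Fubini's theorem, $JK\psi+KJ\psi=(\int\psi)\,J\kappa_x$ and $J\kappa_x=K1$. Applying $J$ to \eqref{mar} thus gives $(I-K)J\psi=-G(x)\,K1$. Consequently $\dot\psi=2G(x)(I-K^2)^{-1}K1$, and
\begin{equation}\label{Gdot}
\dot G(x)=2G(x)\sum_{m\text{ odd}}c_m(x),\qquad c_m(x)=\int_{(x,\infty)^{m+1}}\prod_{i=1}^m\kappa(y_{i-1}+y_i)\,dy_0\cdots dy_m .
\end{equation}

Put $a_0(s)=1$ and $a_m(s)=\int K_s^{m-1}\kappa_s$ for $m\geq1$. Split the integral in \eqref{Gdot} according to the index $i$ and the value $s$ of the smallest coordinate. This gives
\[
c_m(x)=\int_x^\infty\sum_{i=0}^ma_i(s)\,a_{m-i}(s)\,ds .
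\]
Lemma~\ref{A3} with $f=\pm\kappa_s$ shows that $\sum_m(-1)^ma_m=G$ and $\sum_ma_m=1/G$. Hence $2\sum_{m\text{ odd}}c_m(x)=\int_x^\infty(G^{-2}-G^2)\,ds$, and \eqref{F1} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{horizon}]
Take $T=1$ and $t=n$. We may assume that $|\beta|\leq b_0/2$, as the estimate is trivial otherwise. In Theorem~\ref{exact}, $\nu$ is now a point mass of size $\sigma=re^{-\beta^2/2}$ at $1$. Regard $\hat\Psi_x(\beta)\hat\Psi_x(-\beta)$ as a function $h(\sigma)$ of this size.

We first continue $h$ analytically. For $\sigma\in\mathbb C\setminus[1,\infty)$, the spectrum of $\delta-\sigma\varphi_1$ in $\mathcal W_0$ is the segment from $1$ to $1-\sigma$, which avoids $(-\infty,0]$. So this element has a logarithm that is analytic in $\sigma$. By \eqref{sb}, $R$ extends analytically to the slit plane as a finite complex measure, and hence $\kappa$ extends as an element of $L^1_\eta$.

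By \eqref{pR} and \eqref{kappa}, $\kappa(y)$ is a power series in $\sigma$ with positive coefficients at $\sigma,\sigma^2,\ldots$. So $|\kappa|<\kappa^{(0)}$ for $|\sigma|\leq1$, $\sigma\neq1$. For these $\sigma$ and all $x\geq0$, the operator $I+K_x$ is invertible on $L^1_\eta$ by Lemmas~\ref{inv} and \ref{A1}. In a slit neighborhood of $\sigma=1$ we have
\[
h(\sigma)=\Theta\bigl(x;\sqrt{-2\log\sigma},\beta\bigr).
\]
By compactness and the argument in \eqref{bv}, there is an $\varepsilon>0$ such that $h$ is analytic on $\{|\sigma|<e^{2\varepsilon}\}\setminus[1,\infty)$ and bounded there in variation norm, uniformly in $\beta$.

Write $h(\sigma)=\sum_mh_m\sigma^m$, and deform Cauchy's integral for $h_m$ to the circle $|\sigma|=e^\varepsilon$ and the two sides of the slit. At $\sigma=e^s\pm i0$ the square root is $\mp i\sqrt{2s}$. For small $\varepsilon$, the jump of $h$ is therefore $-2i\sqrt{2s}\,(F_1+O(\beta^2+s))$, and
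\begin{align*}
h_m&=-\frac1\pi\int_0^\varepsilon\sqrt{2s}\,\bigl(F_1+O(\beta^2+s)\bigr)e^{-ms}\,ds+O(e^{-m\varepsilon})\\
&=-\frac{F_1+O(\beta^2+1/m)}{\sqrt{2\pi}\,m^{3/2}} .
\end{align*}

By \eqref{gf}, $\sum_nr^n\Pp(\Delta_n\leq x)=h(re^{-\beta^2/2})/(1-r)$. Hence
\begin{align*}
\Pp(\Delta_n\leq x)&=\Theta(x;|\beta|,\beta)-\sum_{m>n}h_me^{-m\beta^2/2}\\
&=F(x)+F_1(x)\Bigl(|\beta|+\int_n^\infty\frac{e^{-\beta^2s/2}}{\sqrt{2\pi}\,s^{3/2}}\,ds\Bigr)+O(\beta^2+n^{-3/2}).
\end{align*}
The factor multiplying $F_1(x)$ equals $\E|B_\beta(n)|/n$. Indeed, $B_\beta(s)/s$ is normal with mean $-\beta$ and variance $1/s$. So $\E|B_\beta(s)|/s$ has derivative $-s^{-2}\varphi_{1/s}(\beta)$ and tends to $|\beta|$ as $s\to\infty$.
\end{proof}

\appendix
\section{Properties of the Hankel operators}
We collect the operator estimates and the determinant identity used above. For standard facts on trace class operators we refer to \cite{simon}.

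\begin{lem}\label{A1}
Let $\eta\geq0$ and $f\in L^1_\eta$. Then $\Hk[f]$ is compact on $L^1_\eta$ and on $L^2$, with norm at most $\|f\|_\eta$. If $I+\Hk[f]$ is injective on $L^2$, then it is invertible on $L^1_\eta$.
\end{lem}
\begin{proof}
The norm bound follows from Fubini's theorem on $L^1_\eta$, and from Young's inequality on $L^2$ and $L^\infty$. Linear combinations of the functions $e^{-cy}$, $c>\eta$, are dense in $L^1_\eta$ and give operators of finite rank. This proves compactness.

Suppose that $g\in L^1_\eta$ and $g+\Hk[f]g=0$. Write $f=f_1+f_2$ with $f_1$ bounded and integrable and $\|f_2\|_0<1$. Then $g=-(I+\Hk[f_2])^{-1}\Hk[f_1]g$ lies in $L^1\cap L^\infty\subset L^2$, so $g=0$. Now use the Fredholm alternative.
\end{proof}

\begin{lem}\label{A2}
The function $\kappa$ is positive, strictly decreasing, continuously differentiable and integrable on $(0,\infty)$. The operator $K_x$ has trace norm at most $C\int(1+t)e^{-2x^2/t}\nu(dt)$, and $\tr K_x=\frac12\int_{2x}^\infty\kappa(y)\,dy$.
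\end{lem}
\begin{proof}
The linear growth of $R$ gives
\begin{equation}\label{Rb}
\int e^{-z^2/4t}\,R^{*2}(dz)\leq C(1+t).
\end{equation}
For $y>0$ and $z\geq0$ we have $0<-\varphi_t'(y+z)\leq Ct^{-1}e^{-(y^2+z^2)/4t}$ and $\int_z^\infty\varphi_t\leq e^{-z^2/2t}$. With \eqref{Rb}, these give the statements on $\kappa$.

The representation
\[
\varphi_1(y+z)=\int_{\mathbb R}\varphi_{1/2}(y+u)e^{u}\cdot e^{-u}\varphi_{1/2}(z-u)\,du
\]
writes $\Hk[\varphi_1]$ as a product of two Hilbert-Schmidt operators. By scaling, all $\Hk[\varphi_t]$ have the same finite trace norm. For $s\geq0$,
\[
\varphi_t(y+z+s)=e^{-s^2/2t}\,e^{-sy/t}\,\varphi_t(y+z)\,e^{-sz/t}.
\]
So this kernel has trace norm at most $Ce^{-s^2/2t}$, and by the factorization its trace is its integral over the diagonal. Put $s=2x+v$, integrate with respect to $R^{*2}(dv)\,\nu(dt)$, and use \eqref{Rb}.
\end{proof}

\begin{lem}\label{A3}
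Let $f\in L^1\cap C^1[0,\infty)$, and let $\Hk[f]$ be of trace class with $\|\Hk[f]\|<1$. Then
\[
1-\int_0^\infty\bigl((I+\Hk[f])^{-1}f\bigr)(y)\,dy=\frac{\det(I-\Hk[f])}{\det(I+\Hk[f])}.
\]
\end{lem}
\begin{proof}
First let $f$ vanish outside $[0,L]$, and work in $L^2(0,L)$. There $J$ and $\Hk[f']$ are Hilbert-Schmidt, and
\[
J\Hk[f']g=-\Hk[f]g,\qquad \Hk[f']Jg=\Hk[f]g-f\int_0^Lg(z)\,dz .
\]
The result follows from $\det(I+AB)=\det(I+BA)$ and the formula for the determinant of a rank-one perturbation.

In general, take a smooth function $\theta$ of compact support with $\theta(0)=1$, and write $\theta(s)=\int\vartheta(\xi)e^{i\xi s}d\xi$. Put $f_L(y)=\theta(y/L)f(y)$. With $E_\xi$ multiplication by $e^{i\xi y}$,
\[
\Hk[f_L]=\int\vartheta(\xi)\,E_{\xi/L}\,\Hk[f]\,E_{\xi/L}\,d\xi .
\]
The unitary operators $E_{\xi/L}$ and their adjoints tend strongly to $I$ as $L\to\infty$. Hence $\Hk[f_L]\to\Hk[f]$ in trace norm. Also $f_L\to f$ in $L^1$, and $I+\Hk[f]$ is invertible on $L^1$ by Lemma~\ref{A1}. So both sides of the identity for $f_L$ converge to those for $f$.
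\end{proof}

\end{document}
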